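\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue, urlcolor=darkblue}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\Root}[2]{\mathsf{r}(#1,#2)}
\newcommand{\Roots}[1]{\mathsf{R}(#1)}
\newcommand{\Weight}[2]{\mathsf{w}(#1,#2)}
\newcommand{\bv}{\mathsf{B}}
\newcommand{\bp}{\mathcal{B}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\dotprod}[2]{\langle \, #1 \,|\, #2 \, \rangle}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}
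\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\inv}{inv}

\title[A short proof of the brick polytope theorem]{A short proof that brick polytopes realize root independent subword complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of V.~Pilaud and C.~Stump that a root independent subword complex is realized by the polar of its brick polytope.
It is an induction on the length of the word, made possible by one lemma about its first letter.
The same argument describes the faces and the local cones of all brick polytopes, root independent or not.

\medskip
\noindent
{\sc keywords.} Coxeter groups, subword complexes, brick polytopes, generalized associahedra
\end{abstract}

\maketitle

\section*{Introduction}

The reduced expressions of an element of a Coxeter group inside a fixed word are encoded by the subword complex of A.~Knutson and E.~Miller~\cite{KM}.
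They showed that it is a ball or a sphere, and asked whether the spheres are polytopal.
Extending a type~$A$ construction of V.~Pilaud and F.~Santos~\cite{PSa}, V.~Pilaud and C.~Stump~\cite{PS} attached a brick polytope to each spherical subword complex of finite type, and proved that its polar realizes the complex in the root independent case.
By work of C.~Ceballos, J.-P.~Labb\'e and C.~Stump~\cite{CLS}, this case includes the cluster complexes, for which one recovers the generalized associahedra of~\cite{CFZ, HLT}.

The effect of a flip on a brick vector is easy to compute.
The difficulty is to pass from this local information to the whole polytope, and in particular to show that a facet which no flip improves, with respect to a linear functional, is optimal among all facets.
Several approaches are known.
\begin{itemize}
\item The proof in~\cite{PS} restricts to a parabolic subgroup, and runs an induction with auxiliary functionals provided by root independence. It relies on the topological results of~\cite{KM}.
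\item D.~Jahn and C.~Stump~\cite{JS} treat all subword complexes of finite type by developing M.~Dyer's theory of cones of Bruhat intervals~\cite{Dyer}.
\item For Weyl groups, L.~Escobar~\cite{Escobar} and L.~Bossinger, M.~Gorsky and J.~Simental~\cite{BGS} use moment maps of brick varieties.
\item The simplest proof we know of is the recent one of Z.~Li~\cite[Section~3]{Li}. It counts the local optima of a generic functional, and shows that the count is unchanged across the walls of a hyperplane arrangement. It then finds the tangent cones by perturbation, and identifies the faces using the connectedness of graphs of polytopes and the results of~\cite{KM}.
\end{itemize}

In this paper, we compare two local optima of an arbitrary functional directly, one letter at a time.
We show that they agree on the first letter of the word, possibly after one flip which does not change the value of the functional.
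We then erase this letter and repeat.
This argument (Lemma~\ref{lem:first} and Proposition~\ref{prop:connected}) gives all faces of the brick polytope at once.
It needs no genericity, no count of optima, no tangent cones, no parabolic subgroups, no Bruhat order and no topology.
The only result it quotes is the textbook description of inversion sets, and root independence is only used at the very end, to choose a functional.

\medskip
Our contribution is this argument, not the statements, which all follow from~\cite{PS, JS}.
It builds on the following earlier ideas.
The flip rule of Lemma~\ref{lem:flip} comes from~\cite{CLS} and~\cite[Lemmas~3.3, 4.4 and~4.5]{PS}, and the route from Proposition~\ref{prop:connected} to the faces follows~\cite[Corollary~3.11 and Lemma~4.6]{PS}.
The recursion on the first letter goes back to~\cite{KM}, and is also central in~\cite{JS}, where Bruhat cones do the work of our Lemma~\ref{lem:first}.
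The proof of this lemma combines the uniqueness of the greedy facet~\cite{PS-EL} with the pivot step of the parametric simplex method of S.~Gass and T.~Saaty~\cite{GS}.
A related descent along the weak order appears in the work of N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud~\cite{BCCP}.
We reprove everything we need from these sources.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main results}
\label{sec:main}

\subsection{Main definitions}

Let~$(W,S)$ be a finite Coxeter system acting on a Euclidean space~$V$, with simple roots~$\alpha_s$ and fundamental weights~$\omega_s$ for~$s \in S$.
Fix a word~$\Q = q_1 \cdots q_m$ on~$S$ and an element~$\rho \in W$.
The facets of the \defn{subword complex}~$\SC(\Q,\rho)$ are the sets~$I \subseteq [m]$ such that the letters at the positions outside~$I$ spell a reduced expression of~$\rho$.
Its faces are the subsets of its facets.

For~$I \subseteq [m]$ and~$0 \le k \le m$, let~$\pi^I_k$ be the product, from left to right, of the letters~$q_l$ with~$l \in [k] \ssm I$.
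The \defn{root} and the \defn{weight} of~$I$ at a position~$k \in [m]$ are
\[
\Root{I}{k} := \pi^I_{k-1}(\alpha_{q_k})
\qquad\text{and}\qquad
\Weight{I}{k} := \pi^I_{k-1}(\omega_{q_k}).
\]
A facet~$I$ has a \defn{root configuration}~$\Roots{I} := (\Root{I}{i})_{i \in I}$ and a \defn{brick vector}
\[
\bv(I) := \sum_{k \in [m]} \Weight{I}{k}.
\]

When~$\Q$ contains a reduced expression of the longest element~$w_\circ$, we abbreviate $\SC(\Q,w_\circ)$ to~$\SC(\Q)$.
The \defn{brick polytope}~$\bp(\Q)$ is then the convex hull of the brick vectors of its facets.
The complex~$\SC(\Q)$ is \defn{root independent} if the family~$\Roots{I}$ is linearly independent for some facet~$I$.
We do not require it to span~$V$.

\subsection{Polytopal realizations}

We prove the following form of~\cite[Theorem~1.1]{PS}.
Polars are taken in the affine hull, with respect to a relative interior point.

\begin{theorem}
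\label{thm:main}
If~$\SC(\Q)$ is root independent, then
\[
F \longmapsto \bp_F := \conv \set{\bv(J)}{J \text{ facet of } \SC(\Q) \text{ containing } F}
\]
is an anti-isomorphism from the poset of faces of~$\SC(\Q)$ to the poset of non-empty faces of~$\bp(\Q)$.
In other words, $\SC(\Q)$ is isomorphic to the boundary complex of the polar of~$\bp(\Q)$.
\end{theorem}

Its companion~\cite[Proposition~1.2]{PS} comes as a by-product, with no independence assumption.

\begin{proposition}
\label{prop:cones}
Every facet~$I$ of~$\SC(\Q)$ satisfies
\[
\cone \set{\bv(J) - \bv(I)}{J \text{ facet of } \SC(\Q)} = \cone \set{-\Root{I}{i}}{i \in I}.
\]
\end{proposition}

For the sake of the induction, the element~$\rho$ is arbitrary in Sections~\ref{sec:background} and~\ref{sec:roots}.
We return to~$\rho = w_\circ$ in Section~\ref{sec:brick}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background on Coxeter groups and flips}
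\label{sec:background}

\subsection{Finite Coxeter groups}
\label{subsec:coxeter}

Let~$\Phi = \Phi^+ \sqcup \Phi^-$ be the root system of~$W$.
A root~$\beta$ has a coroot~$\beta^\vee := 2\beta/\dotprod{\beta}{\beta}$ and a reflection~$s_\beta : v \mapsto v - \dotprod{\beta^\vee}{v}\beta$, and $w s_\beta = s_{w(\beta)} w$ for all~$w \in W$.
The fundamental weights form the basis dual to the simple coroots, so that~$\dotprod{\beta^\vee}{\omega_s} \ge 0$ for all~$\beta \in \Phi^+$ and~$s \in S$.

We use the following classical fact~\cite[Section~1.7]{Humphreys}: if~$w = s_1 \cdots s_p$ is a reduced expression, then the roots~$s_1 \cdots s_{k-1}(\alpha_{s_k})$ for~$k \in [p]$ are distinct, and they form the \defn{inversion set}~$\inv(w) := \Phi^+ \cap w(\Phi^-)$.

\subsection{Flips}

Let~$I$ be a facet of~$\SC(\Q,\rho)$.
By the fact above, the roots~$\Root{I}{j}$ for~$j \notin I$ are positive and distinct, and
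\begin{equation}
\label{eq:inv}
\inv(\pi^I_k) = \set{\Root{I}{j}}{j \in [k] \ssm I} \qquad \text{for } 0 \le k \le m.
\end{equation}
A position~$i \in I$ is \defn{flippable} if~$\Root{I}{j} = \pm\Root{I}{i}$ for some, necessarily unique, $j \notin I$.
The \defn{flip} of~$i$ then replaces~$I$ by~$(I \ssm i) \cup j$.
Equation~\eqref{eq:inv} provides two kinds of flippable positions.
\begin{itemize}
\item If~$\rho = w_\circ$, then all~$i \in I$ are flippable, since~$\inv(w_\circ) = \Phi^+$.
\item If~$\Root{I}{i} \in \Phi^-$, then~$i$ is flippable and~$j < i$, since~$-\Root{I}{i} \in \inv(\pi^I_{i-1})$.
\end{itemize}

\begin{lemma}
\label{lem:flip}
Let~$J = (I \ssm i) \cup j$ be obtained from a facet~$I$ by a flip, and let~${\beta := \Root{I}{i}}$. Then
\begin{enumerate}[(1)]
\item $J$ is a facet, and flipping~$j$ in~$J$ gives back~$I$,
\item $\Root{J}{k} - \Root{I}{k} \in \R\beta$ for all~$k \in [m]$,
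\item $\bv(I) - \bv(J) \in \R_{>0}\,\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$a := \min(i,j)$ and~$b := \max(i,j)$.
Inserting or omitting the letter at a position~$l$ whose root is~$\pm\beta$ multiplies all products~$\pi_k$ with~$k \ge l$ on the left by~$s_\beta$.
Doing so at~$b$ and then at~$a$, we find that~$\pi^J_k = s_\beta \pi^I_k$ for~$a \le k < b$, and~$\pi^J_k = \pi^I_k$ otherwise.
As~$\pi^J_m = \rho$ and~$|J| = |I|$, the set~$J$ is a facet.
Moreover, the flip applies~$s_\beta$ to the roots and weights at the positions~$a < k \le b$, and fixes the others.
This gives~(1) and~(2), as well as
\[
\bv(I) - \bv(J) = \sum_{a < k \le b} \dotprod{\gamma_{k-1}^\vee}{\omega_{q_k}} \, \beta,
\qquad\text{where } \gamma_k := (\pi^I_k)^{-1}(\beta).
\]
By~\eqref{eq:inv}, the sequence of roots~$\gamma_0, \dots, \gamma_m$ changes sign only between~$\gamma_{j-1}$ and~$\gamma_j$.
Since~$\gamma_{i-1} = \gamma_i = \alpha_{q_i}$, the roots~$\gamma_a, \dots, \gamma_{b-1}$ are positive.
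So all coefficients in the sum are non-negative.
The last one is~$1$, since~$\Root{I}{b} = \pm\beta$ forces~$\gamma_{b-1} = \alpha_{q_b}$.
\end{proof}

\begin{example}
\label{exm:pentagon}
In type~$A_2$ with~$S = \{s,t\}$, the complex~$\SC(ststs)$ is a pentagon, with the following facets and root configurations:
\[
\begin{array}{c|c|c|c|c}
\{1,2\} & \{2,3\} & \{3,4\} & \{4,5\} & \{1,5\} \\
\hline
\alpha_s,\ \alpha_t & \alpha_s+\alpha_t,\ -\alpha_s & \alpha_t,\ -\alpha_s-\alpha_t & -\alpha_s,\ -\alpha_t & \alpha_s,\ -\alpha_t
\end{array}
\]
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Root configurations and linear functionals}
\label{sec:roots}

\subsection{Definitions}

Let~$f : V \to \R$ be a linear functional.
A facet~$I$ of~$\SC(\Q,\rho)$ is \defn{$f$-non-negative} if~$f(\Root{I}{i}) \ge 0$ for all~$i \in I$.
Its \defn{$f$-support} is the set of all~$i \in I$ with~$f(\Root{I}{i}) \ne 0$.
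As in~\cite{PS}, a flip of~$i \in I$ is called \defn{$f$-preserving} when~$f(\Root{I}{i}) = 0$.

By Lemma~\ref{lem:flip}, an $f$-preserving flip changes none of the numbers~$f(\Root{I}{k})$ for~$k \in [m]$, and it exchanges two positions at which this number is zero.
Hence it preserves $f$-non-negativity and the $f$-support, and its reverse is $f$-preserving too.

\subsection{The first letter}

All facets have the same root~$\alpha_{q_1}$ at position~$1$.
The next lemma is the key to our proof.

\begin{lemma}
\label{lem:first}
If~$f(\alpha_{q_1}) > 0$, then position~$1$ belongs either to all $f$-non-negative facets of~$\SC(\Q,\rho)$, or to none of them.
\end{lemma}

\begin{proof}
Call a facet \defn{greedy} if its root configuration contains only positive roots.
There is at most one greedy facet.
Indeed, let~$k$ be the last position at which two distinct facets~$I$ and~$J$ differ, say~$k \in I \ssm J$.
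Then~$\pi^I_k = \pi^J_k$, that is, $\pi^I_{k-1} = \pi^J_{k-1} q_k$.
So~$\Root{I}{k} = -\Root{J}{k}$ is negative, and~$I$ is not greedy.

It thus suffices to show that any $f$-non-negative facet~$I$ agrees at position~$1$ with a greedy facet.
We prove this by induction on the sum of the elements of~$I$, simultaneously for all~$f$ with~$f(\alpha_{q_1}) > 0$.
We may assume that~$I$ is not greedy.
Choose a linear functional~$h$ positive on~$\Phi^+$.
As~$\Roots{I}$ contains a negative root, there is a largest~$\lambda \ge 0$ such that
\[
g := f + \lambda h
\]
is non-negative on~$\Roots{I}$, and this~$g$ vanishes on a negative root~$\Root{I}{i}$ with~$i \in I$.
The flip of~$i$ is $g$-preserving, and produces a $g$-non-negative facet~$J$ with a smaller sum.
Since~$g(\alpha_{q_1}) > 0$, this flip does not involve position~$1$, and the induction hypothesis applies to~$J$ and~$g$.
\end{proof}

\subsection{Connectedness}

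We can now read the word from left to right.

\begin{proposition}
\label{prop:connected}
Any two $f$-non-negative facets~$I$ and~$J$ of~$\SC(\Q,\rho)$ are connected by $f$-preserving flips.
In particular, taking~$f = 0$, any two facets are connected by flips.
\end{proposition}

\begin{proof}
We use induction on~$m$, the case~$m = 0$ being trivial.
Suppose first that~$I$ and~$J$ differ at position~$1$, say~$1 \in I \ssm J$.
Then~$f(\alpha_{q_1}) \ge 0$ since~$1 \in I$, and so~$f(\alpha_{q_1}) = 0$ by Lemma~\ref{lem:first}.
Moreover, $\alpha_{q_1} \in \inv(\rho)$ since~$1 \notin J$, and so~$1$ is flippable in~$I$ by~\eqref{eq:inv}.
After this $f$-preserving flip, neither facet contains~$1$.

We may therefore assume that~$I$ and~$J$ agree at position~$1$.
Erase this position, and let~$\Q' := q_2 \cdots q_m$.
If~$1$ belongs to both facets, we obtain two $f$-non-negative facets of~$\SC(\Q',\rho)$, with unchanged roots.
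If it belongs to neither, we obtain two $(f \circ q_1)$-non-negative facets of~$\SC(\Q',q_1\rho)$, with all roots reflected by~$q_1$.
In both cases, the flips given by the induction hypothesis become $f$-preserving flips from~$I$ to~$J$ when the first letter is put back.
\end{proof}

\begin{example}
In Example~\ref{exm:pentagon}, let~$f(\alpha_s) = -1$ and~$f(\alpha_t) = 1$.
The $f$-non-negative facets are~$\{2,3\}$ and~$\{3,4\}$.
They differ by an $f$-preserving flip, and both have $f$-support~$\{3\}$.
The root at position~$3$ changes from~$-\alpha_s$ to~$\alpha_t$, so this flip preserves its value under~$f$ but not its sign.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Brick polytopes}
\label{sec:brick}

\subsection{Faces and cones}

From now on~$\rho = w_\circ$, so that all positions of all facets are flippable.
We say that a facet~$J$ is \defn{$f$-optimal} if~$\bv(J)$ maximizes~$f$ on~$\bp(\Q)$.
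Such facets exist, and they are $f$-non-negative: by Lemma~\ref{lem:flip}\,(3), flipping a position~$j \in J$ with~$f(\Root{J}{j}) < 0$ would increase~$f(\bv(J))$.

\begin{proposition}
\label{prop:faces}
Let~$I$ be an $f$-non-negative facet of~$\SC(\Q)$, with $f$-support~$F$.
For any facet~$J$, the following are equivalent:
\begin{enumerate}[(i)]
\item $J$ is $f$-optimal,
\item $J$ is $f$-non-negative,
\item $J$ is connected to~$I$ by $f$-preserving flips,
\item $J$ contains~$F$.
\end{enumerate}
In particular, the face of~$\bp(\Q)$ maximizing~$f$ is~$\bp_F$, and it contains~$\bv(J)$ if and only if~$F \subseteq J$.
\end{proposition}

\begin{proof}
We just saw that (i)~implies~(ii), and (ii)~implies~(iii) by Proposition~\ref{prop:connected}.
The facets satisfying~(iii) thus include an $f$-optimal one, and they all have the same value~$f(\bv(J))$ by Lemma~\ref{lem:flip}\,(3).
So (iii)~implies~(i).

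Since $f$-preserving flips preserve the $f$-support, (iii)~implies~(iv).
Conversely, assume that~$F \subseteq J$.
Apply Proposition~\ref{prop:connected} to the zero functional and to the word obtained by erasing the positions of~$F$ from~$\Q$.
It connects~$I$ to~$J$ by flips at positions outside~$F$.
In a facet with $f$-support~$F$, such a flip is $f$-preserving, and so leads to another facet with $f$-support~$F$.
Hence all these flips are $f$-preserving.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cones}]
By the equivalence of~(i) and~(ii), the same linear functionals are non-positive on the two cones.
Being finitely generated, they coincide.
\end{proof}

\subsection{Root independent subword complexes}

It remains to see that every face of a root independent complex occurs as the set~$F$ of Proposition~\ref{prop:faces}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:flip}, a flip changes neither the size nor the span of the root configuration.
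By Proposition~\ref{prop:connected}, all root configurations are thus linearly independent.

Given a face~$F$ of~$\SC(\Q)$, choose a facet~$I \supseteq F$ and a functional~$f$ such that $f(\Root{I}{i})$ is~$1$ for~$i \in F$ and~$0$ for~$i \in I \ssm F$.
By Proposition~\ref{prop:faces}, $\bp_F$ is a non-empty face of~$\bp(\Q)$, which contains~$\bv(J)$ if and only if~$F \subseteq J$.
The same proposition, applied to an arbitrary functional, shows that all non-empty faces of~$\bp(\Q)$ have this form.

Finally, for two faces~$F$ and~$G$, we have~$\bp_F \subseteq \bp_G$ if and only if every facet containing~$F$ contains~$G$.
This is equivalent to~$G \subseteq F$, since any position outside~$F$ can be flipped out of a facet containing~$F$.
\end{proof}

\begin{example}[Generalized associahedra]
Let~$\Q$ be a reduced expression of a Coxeter element~$c$ followed by the $c$-sorting word of~$w_\circ$.
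Its first~$|S|$ positions form a facet whose root configuration consists of the simple roots.
So Theorem~\ref{thm:main} realizes~$\SC(\Q)$, which is the $c$-cluster complex by~\cite[Theorem~2.2]{CLS}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Root dependent complexes and infinite groups}

Propositions~\ref{prop:cones}, \ref{prop:connected} and~\ref{prop:faces} were proved without root independence.
In particular, Section~\ref{sec:roots} gives an elementary proof of~\cite[Conjecture~7.1]{PS}, first settled in~\cite{JS}.

The finiteness of~$W$ is not essential either.
For an arbitrary Coxeter system, take a reflection representation with linearly independent simple roots and linearly independent simple coroots, as in~\cite[Section~2]{Li}, and read~$\dotprod{\beta^\vee}{\cdot}$ as the evaluation of a coroot.
The properties of reflections, weights and inversions in Section~\ref{subsec:coxeter} remain valid, and~$w_\circ$ only served to make all positions flippable.
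This also holds when~$\rho$ is the Demazure product of~$\Q$, which is the longest element among the products of subwords of~$\Q$~\cite[Lemma~3.4]{KM}.
Indeed, if~$i \in I$ were not flippable, then~$\beta := \Root{I}{i}$ would be a positive root outside~$\inv(\rho)$, and inserting the letter~$q_i$ would give a subword whose product~$s_\beta\rho$ is longer than~$\rho$.
Our proof thus also yields Z.~Li's extension of Theorem~\ref{thm:main} to all Coxeter groups~\cite[Theorem~3.3 and Proposition~3.8]{Li}.
We do not address the realizations of double root free complexes in~\cite{BGS, Li}, which require polytopes other than~$\bp(\Q)$.

\end{document}
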